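\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Hi}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\TT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defi}{Definition}

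\begin{document}

\title[Ballistic Transport at the Critical Power Rate]{Ballistic Transport for Limit-Periodic Jacobi Matrices at the Critical Power Rate of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the power rate of periodic approximation that guarantees an asymptotic velocity for a limit-periodic Jacobi matrix. If the approximant of period $q_n$ has error $O(1/q_{n+1})$, then the normalized Heisenberg evolution of the position operator converges strongly. The modulus of the limit is an explicit function of the matrix, and its kernel is exactly the singular subspace. Earlier theorems required exponentially small errors. The exponent one is optimal: for every $\gamma>2$, we construct a limit-periodic Schr\"odinger operator with error at most $(\log q_{n+1})^\gamma/q_{n+1}$ that has no asymptotic velocity. The positive result also covers Lipschitz quasi-periodic Jacobi matrices with one badly approximable frequency, at every phase.
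\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limit-Periodic Jacobi Matrices}

This paper concerns the long-time behavior of $e^{-itJ}$, where $J$ is a \emph{Jacobi matrix} on $\ell^2(\Z)$:
\[
(J\varphi)_n=a_{n-1}\varphi_{n-1}+b_n\varphi_n+a_n\varphi_{n+1},
\qquad a,b\in\ell^\infty(\Z,\R),\quad \inf_n a_n>0.
\]
Let $(X\varphi)_n=n\varphi_n$ be the position operator and $X_J(t)=e^{itJ}Xe^{-itJ}$. The current $A=i[J,X]$ is bounded, and on the domain $D(X)$ one has
\begin{equation}\label{eq:Qt}
X_J(t)=X+tQ_J(t),\qquad Q_J(t)=\frac1t\int_0^te^{isJ}Ae^{-isJ}\,\dd s.
\end{equation}
We say that $J$ has an \emph{asymptotic velocity} if
\[
Q_J=\slim_{t\to\infty}Q_J(t)
\]
exists. Equivalently, $t^{-1}X_J(t)\varphi$ converges for every $\varphi\in D(X)$. We also consider the moments
\[
|X|^p_\varphi(t)=\sum_{n\in\Z}(|n|^p+1)|\langle\delta_n,e^{-itJ}\varphi\rangle|^2,\qquad p>0,
\]
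for $\varphi$ in the space $\mathcal S$ of sequences that decay faster than every power.

A nonzero asymptotic velocity is one of the strongest forms of ballistic transport; see the survey \cite{DMY}. For periodic $J$, the operator $Q_J$ exists and is injective, by work of Damanik, Lukic and Yessen \cite{DLY} following Asch and Knauf \cite{AK}. Now suppose that $J$ is \emph{limit-periodic}, that is, the norm limit of $q_n$-periodic Jacobi matrices $J_n$. We always assume $q_n\mid q_{n+1}$ and $q_n\ne q_{n+1}$. Fillman \cite[Theorem~1.1]{F} proved that $Q_J$ exists and $\ker(Q_J)\cap\ell^1(\Z)=\{0\}$ if
\begin{equation}\label{eq:EC}
e^{\eta q_{n+1}}\|J-J_n\|\to0,
\end{equation}
where $\eta$ is large in terms of $\|J\|$ and $\inf a_n$. Motivated by a question of Damanik and Fillman about the optimal rate, Han and Gomez Solis \cite{HG} obtained the same conclusion from
\begin{equation}\label{eq:HG}
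q_{n+1}^3e^{\eta q_n}\|J-J_n\|\to0,
\end{equation}
again with $\eta$ large. The continuum results of Young \cite{Y} and Gomez Solis \cite{GS2} also require exponential rates. We show that the natural scale for the existence of $Q_J$ is polynomial.

\begin{defi}
Let $\alpha>0$. A limit-periodic Jacobi matrix is of \emph{polynomial class} $\alpha$, written $J\in\PC(\alpha)$, if its approximants can be chosen so that
\[
\sup_n q_{n+1}^\alpha\|J-J_n\|<\infty.
\]
\end{defi}

Let $L$ and $k$ denote the Lyapunov exponent and the density of states measure of $J$, and put
\begin{equation}\label{eq:v}
v(E)=\lim_{y\downarrow0}\frac{y}{L(E+iy)},\qquad \B=\{E\in\R:v(E)>0\}.
\end{equation}
We will see that this limit exists for every $E$, and that $v=(\pi\,\dd k/\dd E)^{-1}$ Lebesgue almost everywhere on $\B$. We write $\Hi_\sing(J)$ for the orthogonal complement of the absolutely continuous subspace.

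\begin{theorem}\label{t:main}
Every $J\in\PC(1)$ has an asymptotic velocity, and
\[
|Q_J|=v(J),\qquad \ker(Q_J)=\Hi_\sing(J).
\]
Moreover, for all $\varphi\in\mathcal S$ and $p>0$,
\begin{equation}\label{eq:moments}
\lim_{t\to\infty}t^{-p}|X|_\varphi^p(t)=\langle\varphi,v(J)^p\varphi\rangle,
\end{equation}
and this limit is positive if and only if $\varphi\notin\Hi_\sing(J)$.
\end{theorem}

It is natural to ask whether any rate is needed at all. Our second theorem shows that one is. Write $H_V$ for the Schr\"odinger operator with $a\equiv1$ and $b=V$.

\begin{theorem}\label{t:counter}
For all $\gamma>2$ and $\varepsilon>0$, there are a potential $V$ with $\|V\|_\infty<\varepsilon$ and $q_n$-periodic potentials $V_n$ such that
\[
\|V-V_n\|_\infty\le\frac{(\log q_{n+1})^\gamma}{q_{n+1}}\quad\text{for all }n,
\]
and yet $t^{-1}X_{H_V}(t)\delta_0$ does not converge as $t\to\infty$.
\end{theorem}

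\begin{coro}
All elements of $\PC(\alpha)$ have an asymptotic velocity if and only if $\alpha\ge1$.
\end{coro}

\begin{remark}
Let us put these statements in context.
\begin{enumerate}
\item Each of \eqref{eq:EC} and \eqref{eq:HG} implies $J\in\PC(1)$, for any $\eta>0$. When $\eta$ is large in terms of $\|J\|$ and $\inf a_n$, each also implies that $J$ has purely absolutely continuous spectrum; see \cite[Theorem~B.1]{F} and \cite{GS1}. In that case Theorem~\ref{t:main} shows that $Q_J$ is injective on all of $\ell^2(\Z)$.

\item No spectral assumption is made in Theorem~\ref{t:main}, and the kernel can be nontrivial. For instance, P\"oschel's dyadic example \cite{Po} lies in $\PC(1)$ and has pure point spectrum.

\item For general Jacobi matrices, absolutely continuous spectrum gives ballistic lower bounds on the moments. Time-averaged bounds are in Last \cite{La}, and Chen and Li \cite{CL} recently removed the average. In the other direction, Simon \cite{S90} showed that pure point spectrum excludes ballistic motion. These results do not yield the existence of $Q_J$ on the continuous subspace. Singular continuous states are the main difficulty in Theorem~\ref{t:main}.

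\item The two theorems are sharp on the scale of powers, endpoint included, but a logarithmic gap remains. We do not know whether Theorem~\ref{t:main} tolerates some unbounded growth of $q_{n+1}\|J-J_n\|$. Nor do we determine the best rate that forces $\Hi_\sing(J)=\{0\}$.
\end{enumerate}
\end{remark}

\subsection{Almost Periodic Jacobi Matrices}

The proof of Theorem~\ref{t:main} uses no Floquet theory. It needs only the following analog of linear recurrence for subshifts. Let $S$ be the shift on $\ell^2(\Z)$.

\begin{defi}
A Jacobi matrix $J$ is \emph{linearly recurrent} if there is $C>0$ such that, for $0<\varepsilon\le1$, every interval of length $C/\varepsilon$ contains an integer $m$ with $\|S^mJS^{-m}-J\|\le\varepsilon$.
\end{defi}

\begin{theorem}\label{t:LR}
The conclusions of Theorem~\ref{t:main} hold for every linearly recurrent Jacobi matrix.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
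Suppose $\|J-J_n\|\le C/q_{n+1}$. Given $\varepsilon\le1$, let $n$ be minimal with $2C/q_{n+1}\le\varepsilon$. Then $q_n\le\max(q_1,2C)/\varepsilon$, and $\|S^mJS^{-m}-J\|\le\varepsilon$ for all $m\in q_n\Z$. So Theorem~\ref{t:LR} applies.
\end{proof}

Theorem~\ref{t:LR} also applies to $a_n=a(\theta+n\omega)$, $b_n=b(\theta+n\omega)$ for \emph{every} $\theta$, provided $a>0$ and $b$ are Lipschitz on $\R/\Z$ and $\omega$ is badly approximable. For quasi-periodic Schr\"odinger operators, the relation between the asymptotic velocity and $(\pi\,\dd k/\dd E)^{-1}$ was established by Kachkovskiy \cite{Ka} and Ge--Kachkovskiy \cite{GK} under reducibility assumptions.

\medskip

In Section~\ref{sec:trans}, we show that a linearly recurrent matrix has no singular spectrum on $\B$. Section~\ref{sec:proof} deduces Theorem~\ref{t:LR}. Section~\ref{sec:sharp}, which can be read independently, proves Theorem~\ref{t:counter}. Appendix~\ref{sec:app} collects some standard propagation bounds.

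\section{Transmission Estimates}\label{sec:trans}

In this section and the next, $J$ is linearly recurrent, and hence almost periodic. We first recall some standard facts; see \cite[Chapters~2 and~5]{Te}. Let $\M$ denote the mean over $n$ of an almost periodic sequence. Let $\mu_n$ be the spectral measure of $\delta_n$, so that $(2n+1)^{-1}\sum_{|m|\le n}\mu_m\to k$ weakly.

For $z=x+iy$ with $y>0$, let $u_\pm$ be the solutions of $Ju=zu$ that are square summable at $\pm\infty$. They have no zeros, and we normalize them so that
\[
\langle\delta_m,(J-z)^{-1}\delta_n\rangle=u_-(m)u_+(n),\qquad m\le n.
\]
Put $G_n=u_-(n)u_+(n)$. The function $L$ is positive and harmonic in the upper half-plane, and
\[
L(z)=-\M\log\left|\frac{u_\pm(n\pm1)}{u_\pm(n)}\right|=\int\log|E-z|\,\dd k(E)-\M\log a_n.
\]
In particular, $\partial_yL=\M\im G_n$ is $\pi$ times the Poisson integral of $k$. Since $L$ grows logarithmically, its Herglotz representation reads
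\begin{equation}\label{eq:herglotz}
\frac{L(z)}y=\int\frac{\dd\lambda(s)}{|s-z|^2}
\end{equation}
for a positive measure $\lambda$. So the quotient in \eqref{eq:v} decreases as $y\downarrow0$. It follows that $v$ is well defined, locally bounded and upper semicontinuous, and that $1/v(E)=\int(s-E)^{-2}\dd\lambda(s)$.

\begin{theorem}\label{t:ac}
The restriction of $J$ to $\Ran\chi_\B(J)$ is unitarily equivalent to multiplication by $E$ on $L^2(\B,\dd E;\C^2)$. The restriction of $k$ to $\B$ is $(\pi v(E))^{-1}\dd E$.
\end{theorem}

The point is that this holds for $J$ itself, and not just for almost every element of its hull. We will study a transmission coefficient $\TT_n$ at complex energies. Define
\begin{gather*}
P_n^\pm=\sum_{\pm(j-n)>0}|u_\pm(j)|^2,\qquad
\bar P_n^\pm=P_n^\pm+\tfrac12|u_\pm(n)|^2,\qquad
\TT_n=4y^2\bar P_n^+\bar P_n^-,\\
s_n^\pm=\log\frac{P_{n\mp1}^\pm}{P_n^\pm},\qquad s_n=s_n^++s_n^-,\qquad d_n=s_n-4y\im G_n.
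\end{gather*}
If $m_n^\pm$ are the Weyl functions of the restrictions of $J$ to $\{j:\pm(j-n)>0\}$, then
\begin{equation}\label{eq:weyl}
\frac{yP_n^+}{|u_+(n)|^2}=a_n^2\im m_n^+,\qquad \frac{yP_n^-}{|u_-(n)|^2}=a_{n-1}^2\im m_n^-.
\end{equation}
These are positive, jointly continuous functions of $z$ and of the element $S^nJS^{-n}$ of the hull. Hence $\M s_n^\pm=2L$. By unique ergodicity, the averages of $s_n^\pm$ over long intervals converge locally uniformly in $z$. By \eqref{eq:herglotz},
\begin{equation}\label{eq:kotani}
\frac{\M d_n}{4y}=\frac Ly-\partial_yL=\int\frac{2y^2\,\dd\lambda(s)}{|s-z|^4}.
\end{equation}
Kotani theory \cite{Ko,S83} uses $L/y-\partial_yL$ to control reflection on average. The next lemma shows that reflection at a single site makes a definite contribution to $\sum d_n$.

\begin{lemma}\label{l:cost}
For all $n$, one has $d_n\ge0$ and $\TT_n\le(\im G_n/|G_n|)^2\le1$. There is $C_1>0$, and for each $0<\delta<1$ there is $c_\delta>0$, such that for $0<y\le1$,
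\[
\TT_m\le e^{-2\delta}\quad\Longrightarrow\quad\sum_{m\le n\le m+C_1/y}d_n\ge c_\delta.
\]
\end{lemma}

\begin{proof}
We have
\[
\im G_n=y\|(J-z)^{-1}\delta_n\|^2=y\left(|u_+(n)|^2\bar P_n^-+|u_-(n)|^2\bar P_n^+\right).
\]
The inequality of arithmetic and geometric means gives $\im G_n\ge|G_n|\TT_n^{1/2}$. Since $|u_\pm(n)|^2/\bar P_n^\pm=2\tanh(s_n^\pm/2)$, the same identity and the concavity of $\tanh$ give
\begin{equation}\label{eq:dn}
d_n\ge s_n-4\TT_n\tanh(s_n/4)\ge(1-\TT_n)s_n\ge0.
\end{equation}
By Green's formula,
\[
yP_{n+1}^+\le yP_n^+\le a_n|u_+(n)u_+(n+1)|\le\tfrac12\|a\|_\infty(P_{n-1}^+-P_{n+1}^+).
\]
Thus $s_n+s_{n+1}\ge\log(1+2y/\|a\|_\infty)$, and the least $l\ge m$ with $s_m+\dots+s_l>\delta$ satisfies $l\le m+C_1/y$.

If $s_l\ge\delta/2$, then $d_l\ge\delta/2-4\tanh(\delta/8)>0$ by \eqref{eq:dn}. Otherwise $s_m+\dots+s_{l-1}>\delta/2$. For $m\le n<l$ we have $\TT_n\le\TT_mP_{n+1}^-/P_m^-\le e^{-\delta}$, so \eqref{eq:dn} gives $d_m+\dots+d_{l-1}\ge(1-e^{-\delta})\delta/2$.
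\end{proof}

Linear recurrence enters only through the following lemma.

\begin{lemma}\label{l:trans}
If $E\in\B$, then $\inf_n\TT_n(z)\to1$ as $z\to E$ in the cone $|x-E|\le y$.
\end{lemma}

\begin{proof}
In the cone, $|s-E|\le3|s-z|$ for all real $s$. The integrand in \eqref{eq:kotani} is therefore at most $18(s-E)^{-2}$, which is $\lambda$-integrable. By dominated convergence,
\begin{equation}\label{eq:small}
\M d_n=o(y).
\end{equation}

Let $\chi_n^\pm$ be multiplication by the sequence that equals $1$ for $\pm(j-n)>0$, equals $2^{-1/2}$ at $j=n$, and vanishes elsewhere. The operator $\chi_n^-(J-z)^{-1}\chi_n^+$ has rank one, and its norm is $\TT_n^{1/2}/(2y)$. The resolvent identity yields
\[
\big|\TT_{n+m}^{1/2}-\TT_n^{1/2}\big|\le\frac2y\|S^mJS^{-m}-J\|.
\]
Suppose $\TT_n^{1/2}\le1-2\delta$ for some $n$. Linear recurrence with $\varepsilon=\delta y/2$ shows that every interval of length $2C/(\delta y)$ contains an $m$ with $\TT_m\le(1-\delta)^2\le e^{-2\delta}$. By Lemma~\ref{l:cost}, $\M d_n\ge c'_\delta y$, with $c_\delta'>0$ independent of $z$. For small $y$ this contradicts \eqref{eq:small}.
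\end{proof}

To exclude singular spectrum, we adapt the contour argument from M.~Riesz's theorem on conjugate functions. Related criteria are due to Jones--Poltoratski \cite{JP} and Poltoratski--Remling \cite{PR}.

\begin{proof}[Proof of Theorem~\ref{t:ac}]
Fix $n$. By Lemmas~\ref{l:cost} and~\ref{l:trans}, $\B$ is covered by the closed sets
\[
K_j=\{E:|\arg(-iG_n(x+iy))|\le\pi/16\text{ whenever }0<y\le1/j,\ |x-E|\le y\},\qquad j\ge1.
\]
Let $K\subseteq K_j$ be a nonempty compact set of Lebesgue measure zero. For $0<\varepsilon<1/j$, let $\Gamma$ be the graph of the $1$-Lipschitz function
\[
h(x)=\min\{1/j,\max\{\varepsilon,\dist(x,K)\}\}.
\]
Since $G_n(z)=O(1/|z|)$, Cauchy's theorem gives $\int_\Gamma G_n^2\,\dd z=0$. The part of $\Gamma$ at height $1/j$ contributes at most $\pi j$ in modulus. On the remainder, $|\arg(-G_n^2\,\dd z)|\le\pi/8+\pi/4<\pi/2$. Taking real parts, we obtain
\[
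\int_{K^\varepsilon}|G_n(x+i\varepsilon)|^2\,\dd x\le C_j,
\]
where $K^\varepsilon$ is the $\varepsilon$-neighborhood of $K$. Therefore
\[
\frac\pi2\mu_n(K)\le\int_{K^\varepsilon}\im G_n(x+i\varepsilon)\,\dd x\le(C_j|K^\varepsilon|)^{1/2}\to0\qquad(\varepsilon\downarrow0).
\]
So $J$ is purely absolutely continuous on $\B$.

Next, \eqref{eq:weyl} gives
\[
\TT_0=|G_0|^2(2a_0^2\im m_0^++y)(2a_{-1}^2\im m_0^-+y).
\]
The functions $G_0$ and $m_0^\pm$ have finite boundary values almost everywhere. By Lemma~\ref{l:trans}, both $\im m_0^\pm(E+i0)$ are then positive for almost every $E\in\B$. The Kato--Rosenblum theorem \cite[Theorem~XI.8]{RS} states that wave operators exist and are complete for trace class perturbations. Hence the absolutely continuous part of $J$ is unitarily equivalent to the direct sum of those of the two half-line restrictions. This proves the first assertion.

Finally, \eqref{eq:kotani} and \eqref{eq:small} show that $\partial_yL(E+iy)\to1/v(E)<\infty$ at every $E\in\B$. The Poisson integral of $k$ tends to $\dd k/\dd E$ Lebesgue almost everywhere, and to infinity almost everywhere for the singular part of $k$. The second assertion follows.
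\end{proof}

\section{Proof of Ballistic Transport}\label{sec:proof}

We first use the decay of the resolvent to show that a state of energy $E$ moves no faster than $v(E)$. This bounds from below the time it spends in a large box. The density of states bounds the same time from above, and by Theorem~\ref{t:ac} the two bounds agree. So the state cannot move more slowly either. It then remains to show that the direction of motion stabilizes.

Contour integration is used for dynamical upper bounds in \cite{DT}. Matching a pointwise lower bound with an integrated upper bound is a device from the theory of Christoffel functions \cite{S09}. The splitting into left- and right-moving states goes back to Davies and Simon \cite{DS}.

\begin{proof}[Proof of Theorem~\ref{t:LR}]
Write $\Pi_r$ for the projection onto the sites $|n|\le r$.

\medskip
\noindent\textbf{Upper bound on the speed.} We claim that, for $c>0$,
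\begin{equation}\label{eq:U}
\lim_{|t|\to\infty}\|(1-\Pi_{c|t|})e^{-itJ}\psi\|=0,\qquad\psi\in\Ran\chi_{\{v<c\}}(J).
\end{equation}
The set $\{v<c\}$ is open. It suffices to treat $\psi=g(J)\delta_m$, where $g$ is continuous with compact support in this set. Choose $\rho>0$ so that the closed $\rho$-neighborhood $I$ of $\supp g$ also lies in it. By compactness and the monotonicity in \eqref{eq:v}, there is $c'\in(0,c)$ such that $L(x+iy)>y/c'$ for all $x\in I$ and all small $y$. Fix such a $y$ with $1+y<c/c'$ and $y+y^2<\rho^2$.

For $n>m$, the squared norm of $(J-z)^{-1}\delta_m$ on $(n,\infty)$ is at most $y^{-2}\exp(-\sum_{j=m+1}^ns_j^+)$. A similar bound holds on the left. Hence
\begin{equation}\label{eq:CT}
\|(1-\Pi_{c|t|})(J-z)^{-1}\delta_m\|\le Ce^{-cy|t|/c'},\qquad z\in I\pm iy.
\end{equation}
The entire functions $g_t(z)=(|t|/\pi)^{1/2}\int g(s)e^{-|t|(z-s)^2}\dd s$ converge to $g$ uniformly on $\R$. For $|\im z|\le y$ they satisfy
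\[
|e^{-itz}g_t(z)|\le C|t|^{1/2}\exp\left(|t|\left(y+y^2-\dist(\re z,\supp g)^2\right)\right).
\]
Write $e^{-itJ}g_t(J)\delta_m$ as a Cauchy integral over the boundary of $[-R,R]+i[-y,y]$, where $(-R,R)\supseteq I\cup\sigma(J)$, and apply $1-\Pi_{c|t|}$. The integrand is exponentially small where $\re z\in I$, by \eqref{eq:CT} and $1+y<c/c'$. It is exponentially small elsewhere because $y+y^2<\rho^2$. This proves \eqref{eq:U}.

\medskip
\noindent\textbf{Lower bound on the speed.} We claim next that, for $c>0$,
\begin{equation}\label{eq:L}
\lim_{t\to\infty}\|\Pi_{ct}e^{-itJ}\psi\|=0,\qquad\psi\in\Ran\chi_{\{v>c\}}(J).
\end{equation}
Let $c<c_1<c_2$ and let $K\subseteq\{v\ge c_2\}$ be compact. Let $\psi^1,\psi^2$ correspond to $(\chi_K,0)$ and $(0,\chi_K)$ under a fixed equivalence from Theorem~\ref{t:ac}. As $c_2$ and $K$ vary, these vectors span a dense subspace of $\Ran\chi_{\{v>c\}}(J)$, so it suffices to treat them. Put
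\[
F_n(s)=\sum_{j=1}^2\|\Pi_ne^{-insJ}\psi^j\|^2,\qquad F(s)=2\,\big|\{E\in K:|s|v(E)<1\}\big|.
\]
By Plancherel's theorem, $\int_\R F_n=\frac{2\pi}n\sum_{|m|\le n}\mu_m(K)$. As $K$ is closed, weak convergence and Theorem~\ref{t:ac} give
\[
\limsup_{n\to\infty}\int_\R F_n\le4\pi k(K)=4\int_K\frac{\dd E}{v(E)}=\int_\R F.
\]
For $s\ne0$, put $\phi=\chi_{\{v<1/|s|\}}(J)\psi^j$. By \eqref{eq:U},
\[
\|\phi\|^2=\langle e^{-insJ}\phi,\Pi_ne^{-insJ}\psi^j\rangle+o(1).
\]
Thus $\liminf_nF_n(s)\ge F(s)$. Since $F$ vanishes for $|s|\ge1/c_2$, Fatou's lemma on $|s|<1/c_2$ now forces
\begin{equation}\label{eq:dwell}
\int_{1/c_2}^\infty F_n(s)\,\dd s\to0.
\end{equation}

To remove the time average, let $n=\lceil c_1t\rceil$. Let $\rho$ be the piecewise linear cutoff that equals $1$ on $[-ct,ct]$ and $0$ outside $[-n,n]$. Since $\|[J,\rho]\|\le C/t$, the function $t'\mapsto\|\rho e^{-it'J}\psi^j\|$ has Lipschitz constant $O(1/t)$. So if $t$ is large and $\|\Pi_{ct}e^{-itJ}\psi^j\|\ge\delta$, then $F_n\ge\delta^2/4$ on an interval of length comparable to $\delta$ that begins at $t/n\ge1/c_2$. By \eqref{eq:dwell}, this cannot happen for arbitrarily large $t$. This proves \eqref{eq:L}.

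\medskip
\noindent\textbf{Existence of {\boldmath$Q_J$}.} Let $Y_t=t^{-1}e^{itJ}|X|e^{-itJ}$. By \eqref{eq:U} and \eqref{eq:L}, $\chi_{[0,c]}(Y_t)\to\chi_{[0,c]}(v(J))$ strongly whenever $c>0$ is not an eigenvalue of $v(J)$. Hence $f(Y_t)\to f(v(J))$ strongly for every continuous $f$ on $[0,\infty)$ that is eventually constant. For $\varphi\in\mathcal S$, Lemma~\ref{l:prop} gives $\sup_{t\ge1}\|Y_t^p\varphi\|<\infty$ for all $p>0$. It follows that
\[
Y_t^p\varphi\to v(J)^p\varphi,\qquad \varphi\in\mathcal S,\ p>0.
\]
This proves \eqref{eq:moments}.

Now write $X=\Sigma|X|$, where $\Sigma$ is multiplication by $1$ on $n\ge1$ and by $-1$ on $n\le0$. It commutes with the operator $J'$ obtained by replacing $a_0$ with $0$, so
\[
e^{itJ}\Sigma e^{-itJ}=(e^{itJ}e^{-itJ'})\,\Sigma\,(e^{itJ'}e^{-itJ}).
\]
By the Kato--Rosenblum theorem, these unitary operators converge strongly on the absolutely continuous subspace of $J$. That subspace contains $v(J)\varphi$, by Theorem~\ref{t:ac}. Therefore $t^{-1}X_J(t)\varphi=e^{itJ}\Sigma e^{-itJ}Y_t\varphi$ converges to a vector of norm $\|v(J)\varphi\|$. The operators $Q_J(t)$ are self-adjoint and uniformly bounded, so $Q_J$ exists and $Q_J^2=v(J)^2$.

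\medskip
\noindent\textbf{Kernel of {\boldmath$Q_J$}.} We have $\ker(Q_J)=\Ran\chi_{\R\setminus\B}(J)$, which contains $\Hi_\sing(J)$ by Theorem~\ref{t:ac}. If the inclusion were strict, the kernel would contain some $\psi\ne0$ whose spectral measure has a density bounded by $1$. Plancherel's theorem would give $\int_\R|\langle\delta_m,e^{-itJ}\psi\rangle|^2\dd t\le2\pi$ for every $m$, and so
\[
\int_\R\|\Pi_ne^{-insJ}\psi\|^2\,\dd s\le6\pi,\qquad n\ge1.
\]
But by \eqref{eq:U} the integrand tends to $\|\psi\|^2$ for every $s$, which contradicts Fatou's lemma.
\end{proof}

\section{Sharpness of the Rate}\label{sec:sharp}

We now prove Theorem~\ref{t:counter}. We first build limit-periodic potentials that have finitely many prescribed eigenvalues, although waves at these energies pass through the periodic approximants at a definite speed. A combination of the eigenvectors has velocity zero. At a much larger scale we release this state, let it travel ballistically, and trap it again in a new finite family of eigenvectors. Then we repeat.

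Trapping by resonant perturbations is the mechanism of von Neumann and Wigner, developed in \cite{Na,S97}. Kiselev \cite{Ki} split eigenvalues repeatedly to produce singular continuous spectrum for decaying potentials. The additional problem here is that each trap must be repeated periodically without slowing down the later motion.

Fix $\tau\in(0,1)$ with $2+5\tau<\gamma$. In this section intervals consist of integers, $x$ denotes a site, and $Q_V(t)$ stands for $Q_{H_V}(t)$. Potentials and vectors in $\C^N$ carry the supremum norm.

\subsection{Steering Solutions}

A \emph{wave} of $V$ at $E\in\R$ is a solution of $H_Vf=Ef$ with
\[
\im\big(\overline{f(x)}f(x+1)\big)=1.
\]
In particular, $|f(x)|^2+|f(x+1)|^2\ge2$. It is \emph{symmetric} if $f(-x)=\overline{f(x)}$. It is \emph{Floquet} with period $q$ and phase $\theta$ if $f(x+q)=e^{i\theta}f(x)$. We write $u\simeq f$ if $u$ is a unimodular constant times $f$.

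Given a sequence $u$, define $\alpha_x,\beta_x$ by requiring $u=\alpha_xf+\beta_x\bar f$ on $\{x,x+1\}$. The \emph{size} of $u$ relative to $f$ at $x$ is
\[
[u:f]_x=|\alpha_x|+|\beta_x|.
\]
This is a seminorm in $u$, invariant under complex conjugation, and
\begin{equation}\label{eq:size}
\frac{|u(x)|}{|f(x)|}\le[u:f]_x\le|f(x)u(x+1)|+|f(x+1)u(x)|.
\end{equation}
If $g$ is a wave of any potential at any energy, its coefficients obey $|\alpha_x|^2-|\beta_x|^2=1$. Hence $[g:f]_x=[f:g]_x\ge1$, with equality exactly when $g\simeq f$ on $\{x,x+1\}$. Also $[u:f]_x\le[u:g]_x[g:f]_x$.

If $H_{V+W}u=Eu$, variation of constants gives
\begin{equation}\label{eq:var}
\begin{bmatrix}\alpha_x\\ \beta_x\end{bmatrix}
=\left(1+\frac{iW(x)}2\begin{bmatrix}|f(x)|^2&\overline{f(x)}^{\,2}\\-f(x)^2&-|f(x)|^2\end{bmatrix}\right)
\begin{bmatrix}\alpha_{x-1}\\ \beta_{x-1}\end{bmatrix}.
\end{equation}
The inverse step is obtained by changing the sign of $W$. Consequently, for $u\ne0$,
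\begin{equation}\label{eq:gron}
\left|\log\frac{[u:f]_{x_2}}{[u:f]_{x_1}}\right|\le\sum_{x_1<x\le x_2}|W(x)||f(x)|^2.
\end{equation}
A change of energy amounts to adding a constant to $W$. Any product of the matrices in \eqref{eq:var} has the form
\begin{equation}\label{eq:su}
\begin{bmatrix}\bar\mu&\bar\nu\\ \nu&\mu\end{bmatrix},\qquad|\mu|^2-|\nu|^2=1.
\end{equation}

\begin{defi}
Let $f_1,\dots,f_N$ be waves of $V$ at $E_1,\dots,E_N$, and let $K\ge1$. An interval $I$ of $p$ sites is a \emph{$K$-gate} for these waves if $\sum_I|f_j|^2\le2p$ for all $j$, and there is a real-linear map $\zeta\mapsto w_\zeta$ from $\C^N$ to the real sequences on $I$ with
\[
\sum_Iw_\zeta f_j^2=\zeta_j,\qquad\|w_\zeta\|\le K\|\zeta\|/p.
\]
\end{defi}

This property is unaffected by multiplying the $f_j$ by unimodular constants.

\begin{lemma}\label{l:steer}
There is an absolute constant $c_0>0$ for which the following holds. Let $I=(x_1,x_1+p]$ be a $K$-gate and let $0\le\varepsilon_j\le c_0K^{-2}$. Let initial data $u_j$ be given on $\{x_1,x_1+1\}$. Suppose each is either real and nonzero, or the data of a wave with $[u_j:f_j]_{x_1}\ge e^{\varepsilon_j}$. Then there is a real $W$ supported in $I$, with $\|W\|\le4K\max_j\varepsilon_j/p$, such that the solutions of $H_{V+W}u_j=E_ju_j$ obey
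\[
[u_j:f_j]_{x_1+p}=e^{-\varepsilon_j}[u_j:f_j]_{x_1}.
\]
The size of any solution at $E_j$ grows by a factor of at most $e^{\varepsilon_j}$ from $x_1$ to $x_1+p$, and by a factor of at most $2$ from $x_1$ to any site of $I$.
\end{lemma}

\begin{proof}
Take $W=w_\xi$ with $K\|\xi\|$ small. Since $\sum_I|W||f_j|^2\le2K\|\xi\|$, the matrix \eqref{eq:su} across $I$ at $E_j$ satisfies
\[
\nu_j/\mu_j=-\tfrac i2\xi_j+O(K^2\|\xi\|^2)
\]
with an absolute constant. If $\|\zeta\|\le c_0K^{-2}$, Brouwer's fixed point theorem gives $\xi$ with $\|\xi\|\le4\|\zeta\|$ and $\nu_j/\mu_j=\zeta_j$ for all $j$.

Let $\alpha,\beta$ be the coefficients of $u_j$ at $x_1$. By assumption, $|\alpha|\tanh\varepsilon_j\le|\beta|\le|\alpha|$. Choose $\zeta_j=-e^{i\arg(\beta/\alpha)}\tanh\varepsilon_j$, with $\zeta_j=0$ if $\beta=0$. Then $|\mu_j|=\cosh\varepsilon_j$ and $|\nu_j|=\sinh\varepsilon_j$. The new coefficients have moduli
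\[
|\alpha|\cosh\varepsilon_j-|\beta|\sinh\varepsilon_j
\quad\text{and}\quad
|\beta|\cosh\varepsilon_j-|\alpha|\sinh\varepsilon_j,
\]
whose sum is $e^{-\varepsilon_j}(|\alpha|+|\beta|)$. The last assertions follow from $|\mu_j|+|\nu_j|=e^{\varepsilon_j}$ and \eqref{eq:gron}.
\end{proof}

We will also use the following \emph{periodization}. Let $V$ be even and $q$-periodic, with a symmetric Floquet wave $f$ of phase $\theta$. Let $D$ be even and supported in $[-\ell,\ell]$, where $q\ge2\ell+3$. Suppose that a symmetric wave $F$ of $V+D$ equals $e^{i\vartheta}f$ on $[\ell,\infty)$. Then $F=e^{-i\vartheta}f$ on $(-\infty,-\ell]$. Hence the restriction of $F$ to $[-q/2,q/2]$ extends to a symmetric Floquet wave of $V+\sum_kD(\cdot-kq)$, with phase $\theta+2\vartheta$.

\subsection{Trapping at Finitely Many Energies}

\begin{defi}
A \emph{base} consists of an even $p$-periodic potential $V_{-1}$ and symmetric Floquet waves $f_1,\dots,f_N$ of period $p$, at distinct energies $E_1,\dots,E_N$, such that:
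\begin{enumerate}
\item[(B1)] the mean of each $|f_j|^2$ is at most $M$, for some $M<2$;
\item[(B2)] $(0,p]$ is a $K$-gate;
\item[(B3)] there is $w_*>0$ on $(0,p]$ with $\sum_{(0,p]}w_*f_j^2=0$ for all $j$.
\end{enumerate}
Its \emph{cells} are the intervals $(kp,(k+1)p]$. A \emph{seed} consists of a positive multiple $\ell_0$ of $p$, an even potential $D_0$ supported in $[-\ell_0,\ell_0]$, and symmetric waves $F_j$ of $V_{-1}+D_0$ at $E_j$ with $F_j\simeq f_j$ on $[\ell_0,\infty)$. Its \emph{mass} is $m_0=\max_j\sum_{|x|\le\ell_0}|F_j(x)|^2$.
\end{defi}

Given a base, a seed and a positive integer $\Lambda$, put, for $n\ge0$,
\[
\ell_n=2^n\ell_0,\qquad T_n=2^n(n+1)^{1+\tau},\qquad q_n=\Lambda\ell_n2^{\lceil(2+2\tau)\log_2(n+1)\rceil}.
\]
The intervals $[-\ell_n,\ell_n]+kq_n$ are called \emph{$n$-blocks}. A cell is \emph{$n$-fresh} if it meets no $i$-block with $i\le n$.

\begin{lemma}\label{l:cascade}
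There is $c_1=c_1(M,\tau)>0$ for which the following holds. If
\begin{equation}\label{eq:smallness}
K^2p/\ell_0\le c_1,\qquad m_0/(\Lambda\ell_0)\le c_1,
\end{equation}
then for $n\ge0$ there are even $q_n$-periodic potentials $V_n=V_{n-1}+\sum_kD_n(\cdot-kq_n)$, with symmetric Floquet waves $f_j^n$ at $E_j$, such that:
\begin{enumerate}
\item[(a)] For $n\ge1$, $D_n$ is even, is supported in $\ell_{n-1}<|x|\le\ell_n$, and obeys $\|D_n\|\le CK/\ell_n$.
\item[(b)] Between consecutive $n$-blocks, $f_j^n\simeq f_j^{n-1}$, where $f_j^{-1}$ means $f_j$. On $[-\ell_0,\ell_0]$, $f_j^0=F_j$.
\item[(c)] The masses $m_n=\max_j\sum_{|x|\le\ell_n}|f_j^n(x)|^2$ satisfy
\[
m_n\le Cm_0T_n,\qquad\sum_{n\ge0}\frac{m_n}{q_n}\le\varepsilon_*:=\min\left\{10^{-3},\frac{2-M}2\right\}.
\]
The mean of $|f_j^n|^2$ is at most $M+\varepsilon_*$.
\item[(d)] With $V_\infty=\lim V_n$, the operator $H_{V_\infty}$ has even eigenvectors $\phi_j$ at $E_j$ such that $\phi_j=T_n^{-1/2}\re f_j^n$ on $[-\ell_n,\ell_n]$ for all $n\ge0$, and $\sum_{|x|>\ell_0}\phi_j(x)^2\le C\ell_0$.
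\end{enumerate}
Here $C$ depends only on $\tau$.
\end{lemma}

We call the resulting collection of objects a \emph{cascade}.

\begin{proof}
Since $m_0\ge2\ell_0$, condition \eqref{eq:smallness} makes $\Lambda$ large, so the $n$-blocks are well separated. Periodize the seed to obtain $V_0$ and $f_j^0$.

Suppose the levels below $n$ have been constructed, with $\sum_{i<n}m_i/q_i\le\varepsilon_*$. By (b), every $(n-1)$-fresh cell is a $K$-gate for the waves $f_j^{n-1}$, and
\begin{equation}\label{eq:blocks}
|f_j^{n-1}|^2\le|f_j|^2+\sum_{0\le i<n}\chi_{\{i\text{-blocks}\}}|f_j^i|^2.
\end{equation}
For $i<n$, the interval $I_n=(\ell_{n-1},\ell_n]$ misses the central $i$-block, so it meets at most $2\ell_n/q_i$ of the $i$-blocks. Each of these meets cells of total length at most $3\ell_i\le2m_i$. Hence $I_n$ contains $\nu\ge\ell_n/(4p)$ cells that are $(n-1)$-fresh, and $\sum_{I_n}|f_j^{n-1}|^2\le2\ell_n$ by \eqref{eq:blocks}.

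Let $\sigma=(T_n/T_{n-1})^{1/2}\in(1,3)$. The symmetric wave
\[
\sigma\re f_j^{n-1}+i\sigma^{-1}\im f_j^{n-1}
\]
has size $\sigma$ relative to $f_j^{n-1}$. Apply Lemma~\ref{l:steer} successively on the $\nu$ fresh cells, with $\varepsilon_j=\nu^{-1}\log\sigma\le5p/\ell_n$. This is allowed by \eqref{eq:smallness}, and it reduces the size to exactly $1$. Extend the perturbation evenly to obtain $D_n$, and periodize to obtain $V_n$ and $f_j^n$. This gives (a) and (b).

On $I_n$ we have $|f_j^n|\le6|f_j^{n-1}|$, so
\begin{equation}\label{eq:shell}
\sum_{\ell_{n-1}<|x|\le\ell_n}|f_j^n(x)|^2\le144\ell_n,
\qquad
\frac{m_n}{T_n}\le\frac{m_{n-1}}{T_{n-1}}+\frac{144\ell_0}{(n+1)^{1+\tau}}.
\end{equation}
Thus $m_n\le Cm_0T_n$ and $m_n/q_n\le Cc_1(n+1)^{-1-\tau}$. For small $c_1$ this closes the induction. The bound on the mean follows from \eqref{eq:blocks}.

Finally, $V_\infty=V_n$ on $[-\ell_n,\ell_n]$, and the formulas for $\phi_j$ are consistent by the choice of $\sigma$. The first bound in \eqref{eq:shell}, divided by $T_n$ and summed over $n$, proves (d).
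\end{proof}

\subsection{Release and Recapture}

Put $\omega(q)=(\log q)^{2+5\tau}/q$.

\begin{prop}\label{p:release}
Let a cascade with $\|V_\infty\|<1$ be given. Let $\psi$ be a linear combination of its eigenvectors $\phi_j$, and let $0<\delta<\|\psi\|$. For every sufficiently large $n$, there are a second cascade, denoted by primes, a linear combination $\psi'$ of its eigenvectors, and a time $t\ge n$ such that:
\begin{enumerate}
\item[(i)] $\ell_0'\ge\ell_n$, $V_\infty'=V_\infty$ on $[-\ell_n,\ell_n]$, and $\|\psi'-\psi\|\le2\delta$.
\item[(ii)] $q_0'$ is a proper multiple of $q_n$, $\|V_0'-V_n\|\le\omega(q_0')$, and $\|V_i'-V_{i-1}'\|\le\omega(q_i')$ for $i\ge1$.
\item[(iii)] If $\|V\|\le1$ and $V=V_\infty'$ on $[-\ell_0',\ell_0']$, then $\|Q_V(t)\psi\|\ge\frac1{144}\|\psi\|-3\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Constants $C,c>0$, including those implicit in $\asymp$, may depend on the given cascade, $\psi$ and $\delta$, but not on $n$. The symbol $o(1)$ refers to $n\to\infty$. Put $q=q_n\asymp2^nn^{2+2\tau}$. Let $n'$ be maximal with $\ell_{n'}\le q/n$, and put $\ell=\ell_{n'}$ and $T=T_{n'}$. Then
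\[
n<n'=n+O(\log n),\qquad\ell=o(q),\qquad T\asymp qn^\tau.
\]
The cells in one period that are not $n$-fresh have total length at most $2\varepsilon_*q$. So each of $(q/8,q/4]$ and $(q/4,3q/8]$ contains at least $q/(10p)$ cells that are $n$-fresh. All potentials constructed below are within $o(1)$ of $V_\infty$, and hence bounded by $1$.

\medskip
\noindent\textbf{Step 1: Tuning the Floquet phases.} On a cell of the base, take $W=\sigma w_*+w_\xi$. By (B3), the entries in \eqref{eq:su} satisfy $\nu_j=-\frac i2\xi_j+O(\sigma^2+\|\xi\|^2)$. For small $\sigma$, the implicit function theorem gives $\xi=O(\sigma^2)$ for which all $\nu_j$ vanish. Crossing the cell then multiplies $f_j$ by a unimodular number with argument $\lambda_j\sigma+O(\sigma^2)$, where $\lambda_j=\frac12\sum w_*|f_j|^2>0$.

Let $\nu\asymp q$ be the number of $n$-fresh cells in $(q/4,3q/8]$, and let $s\in[0,1]$. Add this perturbation to $V_n$, with $\sigma=s/\nu$, on each of these cells. Extend evenly and periodize. The phase of $f_j^n$ increases by $2\lambda_js+o(1)$. For small $c$ and any $\theta$, the set of $s\in[0,1]$ with $|\sin(\theta+2\lambda_js)|<2c$ has measure less than $1/N$. So a suitable $s$ yields an even $q$-periodic potential $\widetilde V$, with symmetric Floquet waves $\tilde f_j$ of phases $\tilde\theta_j$, such that
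\[
|\sin\tilde\theta_j|\ge c,\qquad\|\widetilde V-V_n\|\le C/q,\qquad|\tilde f_j|=(1+o(1))|f_j^n|.
\]
On $[-q/4,q/4]$ we have $\widetilde V=V_n$ and $\tilde f_j=f_j^n$. Dividing $\zeta$ equally among the fresh cells in $(q/8,q/4]$ shows that $(0,q]$ is a $C$-gate for the $\tilde f_j$. So are its translates by $q\Z$.

\medskip
\noindent\textbf{Step 2: Opening the trap.} Put
\[
D=D_{n+1}+\dots+D_{n'},\qquad H_1=H_{\widetilde V+D}.
\]
Then $\|D\|\le Cn^{2+2\tau}/q$, and $\widetilde V+D=V_{n'}$ on $[-q/4,q/4]$. From now on, $F_j$ denotes the symmetric wave of $\widetilde V+D$ that equals $f_j^{n'}$ on this interval. By Lemma~\ref{l:cascade}, $F_j\simeq\tilde f_j$ on $[\ell,\infty)$, $T^{-1/2}\re F_j=\phi_j$ on $[-\ell,\ell]$, and
\begin{equation}\label{eq:Fmass}
\sum_{|x|\le r}|F_j(x)|^2\le C(T+r),\qquad r\ge0.
\end{equation}
For small $\sigma>0$, let $\rho$ be the piecewise linear cutoff that equals $1$ for $|x|\le\sigma T$ and $0$ for $|x|\ge2\sigma T$. The vector $\hat\phi_j=\rho T^{-1/2}\re F_j$ satisfies
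\[
\|\hat\phi_j-\phi_j\|\le C\sqrt\sigma+o(1),\qquad\|(H_V-E_j)\hat\phi_j\|\le\frac C{\sigma T}
\]
whenever $V=\widetilde V+D$ on $[-T,T]$. Choose $\sigma$ small and then $R$ large, independently of $n$. For all such $V$ we obtain
\begin{equation}\label{eq:window}
\|\psi-\chi_\I(H_V)\psi\|\le\delta,\qquad\I=\bigcup_j\I_j,\quad\I_j=\{E\in\R:|E-E_j|\le R/T\}.
\end{equation}
For large $n$, the windows $\I_j$ are disjoint.

Let $E\in\I_j$. By \eqref{eq:var}, the monodromy matrix of $\widetilde V$ at $E$, in the coordinates given by $\tilde f_j$, is $\operatorname{diag}(e^{i\tilde\theta_j},e^{-i\tilde\theta_j})(1+O(q/T))$. Since $|\sin\tilde\theta_j|\ge c$, there is a Floquet wave $g_E$ of $\widetilde V$ at $E$ with phase $\theta(E)=\tilde\theta_j+o(1)$. Uniformly in $E$,
\begin{equation}\label{eq:g}
g_E=(1+o(1))\tilde f_j\ \text{ on }[0,q],\qquad[g_E:\tilde f_j]_x=1+o(1)\ \text{ for all }x.
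\end{equation}
We may take $g_E(0)$ real. Then $g_E$ is symmetric, because $\overline{g_E(-x)}$ has the same Floquet multiplier and the same value at $0$. The mean of $|g_E|^2$ is at most $M'=(M+6)/4<2$. Applying \eqref{eq:var} with $f=g_E$ gives $\theta'(E)=-\frac12\sum_{(0,q]}|g_E|^2$, so
\begin{equation}\label{eq:theta}
q/2\le-\theta'(E)\le q.
\end{equation}

\medskip
\noindent\textbf{Step 3: Ballistic flight.} For $E\in\I_j$, let $h_E$ be the wave of $\widetilde V+D$ that equals $g_E$ on $[\ell,\infty)$. By \eqref{eq:gron} and \eqref{eq:Fmass}, $|h_E|\le C|F_j|$ on $[0,\ell]$.

Since the monodromy is elliptic on $\I$, the Weyl solutions of $H_1$ extend continuously to $\I$. Up to constants, their boundary values are $\overline{h_E(x)}$ and $\overline{h_E(-x)}$. The latter is a wave, so it equals $\alpha h_E+\beta\bar h_E$ with $|\beta|<|\alpha|$. Their Wronskian has modulus $2|\alpha|$. Thus $H_1$ is purely absolutely continuous on $\I$, and its diagonal Green function at $x$ has modulus at most $|h_E(x)|^2$. By evenness, the spectral measures $\mu_x$ of $H_1$ satisfy
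\[
\pi\sum_{|x|\le r}\frac{\dd\mu_x}{\dd E}(E)\le CT+4r,\qquad E\in\I.
\]
Take $r$ to be a sufficiently large constant multiple of $T$, with $r\ge T$. Plancherel's theorem and the Cauchy--Schwarz inequality for spectral densities give
\[
\int_\R\|\Pi_re^{-itH_1}\chi_\I(H_1)\psi\|^2\,\dd t\le2(CT+4r)\|\psi\|^2\le9r\|\psi\|^2,
\]
where $\Pi_r$ is the projection onto $[-r,r]$. At some $t\in[36r,72r]$, the integrand is at most $\|\psi\|^2/4$. By \eqref{eq:window},
\[
\|(1-\Pi_r)e^{-itH_1}\psi\|\ge\tfrac12\|\psi\|-\delta.
\]
Let $B\asymp T$ be the least multiple of $q$ with $B\ge3000r$. Fix a finitely supported $\varphi$, independent of $n$, with $\|\varphi-\psi\|\le\delta$. If $\|V\|\le1$ and $V=\widetilde V+D$ on $[-B,B]$, Lemma~\ref{l:prop} gives
\[
\|Xe^{-itH_V}\varphi\|\ge r\left(\tfrac12\|\psi\|-2\delta-o(1)\right).
\]
Using \eqref{eq:Qt} and $\|Q_V(t)\|\le2$, we conclude that for all such $V$,
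\begin{equation}\label{eq:fast}
\|Q_V(t)\psi\|\ge\tfrac1{144}\|\psi\|-3\delta.
\end{equation}

\medskip
\noindent\textbf{Step 4: Mirrors.} Apply Lemma~\ref{l:steer} successively on all gates $(kq,(k+1)q]$ to the right of $B$. Use the real initial data $\re F_j$ and $\varepsilon_j=R'q/T=o(1)$, where $R'$ is a constant chosen below. Extend the perturbation evenly, call it $Z$, and put $H_2=H_{\widetilde V+D+Z}$. Then $\|Z\|\le CR'/T$.

Continue $\re F_j$ and $\im F_j$ past $B$ as solutions $u_j,v_j$ for $H_2$. They have Wronskian $1$, and for $x\ge B$ and large $n$,
\[
|u_j(x)|\le3e^{-R'(x-B)/T}|\tilde f_j(x)|,\qquad|v_j(x)|\le3e^{R'(x-B)/T}|\tilde f_j(x)|.
\]
By the Schur test with weight $|\tilde f_j|$, the kernel $v_j(\min(x,x'))u_j(\max(x,x'))$ on $[B,\infty)$ has norm at most an absolute constant times $T/R'$. Up to sign, it is a left inverse of $H_2-E_j$ on sequences supported in $(B,\infty)$. The same holds on the left by symmetry. Taking $R'$ to be a large multiple of $R$, we obtain
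\begin{equation}\label{eq:gap}
\|(H_2-E)h\|\ge\frac RT\|h\|\quad\text{if }E\in\I,\ h\in\ell^2(\Z),\ \Pi_Bh=0.
\end{equation}
By Weyl's criterion, $H_2$ has no essential spectrum in $\I$. Let $e_1,\dots,e_{N'}$ be its real, normalized, even eigenvectors with eigenvalues $E_i'\in\I$. As $\psi$ is even, \eqref{eq:window} shows that it lies within $\delta$ of their span. Applying \eqref{eq:gap} to $e_i$ times a piecewise linear cutoff gives
\begin{equation}\label{eq:tail}
\|(1-\Pi_s)e_i\|\le CT/s,\qquad s\ge2B.
\end{equation}

We claim that
\begin{equation}\label{eq:sep}
|E_i'-E_{i'}'|\ge c/T\quad(i\ne i'),\qquad\text{and hence }N'\le C.
\end{equation}
We may assume that both eigenvalues lie in $\I_j$. Choose $s\asymp T$ so that the right side of \eqref{eq:tail} is below $1/10$. By \eqref{eq:gron} and \eqref{eq:Fmass}, $H_2$ has a wave at $E_i'$ that is bounded by $C|F_j|$ on $[-s,s]$. So the variation of constants operator at $E_i'$ on this interval has Hilbert--Schmidt norm at most $CT$. It follows that, in $\ell^2([-s,s])$, $e_{i'}$ is within $CT|E_i'-E_{i'}'|$ of a solution at $E_i'$. Taking even parts, we may assume that this solution is a multiple of $e_i$. On the other hand, $\Pi_se_i$ and $\Pi_se_{i'}$ have norms at least $0.99$, and their inner product has modulus at most $0.01$. This proves \eqref{eq:sep}.

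\medskip
\noindent\textbf{Step 5: The new base.} We use the potential $\widetilde V$, the waves $g_i=g_{E_i'}$, and a period $p'=mq$ to be chosen. Put $\theta_i=\theta(E_i')$. Property (B1) holds with $M'$.

Given $\zeta\in\C^{N'}$ and $0\le k<m$, use the gate $(0,q]$ to choose $w^{(k)}$ with
\[
\sum_{(0,q]}w^{(k)}\tilde f_j^2=\frac1m\sum_{l:\,E_l'\in\I_j}\zeta_le^{-2ik\theta_l}\quad\text{for all }j.
\]
Let $w$ equal $w^{(k)}(\cdot-kq)$ on $(kq,(k+1)q]$. Then $w$ is real-linear in $\zeta$, and $\|w\|\le C\|\zeta\|/p'$. By \eqref{eq:g}, for $E_{l'}'\in\I_j$,
\[
\sum_{(0,p']}wg_{l'}^2=\sum_{l:\,E_l'\in\I_j}\zeta_l\,\frac1m\sum_{k=0}^{m-1}e^{2ik(\theta_{l'}-\theta_l)}+o(1)\|\zeta\|.
\]
For $l\ne l'$, we have $|\theta_{l'}-\theta_l|\asymp q/T$ by \eqref{eq:theta} and \eqref{eq:sep}. So the inner average is $O(T/p')$. Choose $p'\asymp T$ so large that the right side differs from $\zeta_{l'}$ by at most $\|\zeta\|/2$. Inverting the resulting real-linear map of $\C^{N'}$ proves (B2), with $K'\le C$.

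Finally, the numbers $\zeta_i=\sum_{(0,p']}g_i^2$ satisfy $|\zeta_i|\le2q/|\sin\theta_i|=o(p')$. Hence $1-w_\zeta$ is positive, which proves (B3).

\medskip
\noindent\textbf{Step 6: The new seed.} Put $s=T\log\log n$. By \eqref{eq:size}, \eqref{eq:tail} and the Cauchy--Schwarz inequality, $\sum_i\sum_{s<x\le2s}[e_i:g_i]_x\le CTs^{-1/2}$. So there is $x_0\in(s,2s]$ with
\[
[e_i:g_i]_{x_0}\le CTs^{-3/2}\quad\text{for all }i.
\]
Let $E_i'\in\I_j$, and let $\hat F$ be the symmetric wave of $H_2$ at $E_i'$ with $\hat F(0)=F_j(0)$. Then $\hat F(1)-F_j(1)=\frac12(E_i'-E_j)F_j(0)$. Since $F_j(0)^2\le CT$, \eqref{eq:size} gives $[\hat F:F_j]_0\le C$. By \eqref{eq:gron} and \eqref{eq:Fmass}, the sizes relative to $F_j$ of solutions at $E_i'$ change on $[0,2s]$ by factors of at most $e^{Cs/T}=(\log n)^C$. At $x_0$, sizes relative to $F_j$ and to $g_i$ are comparable, by \eqref{eq:g}.

Put $F_i'=\sigma\re\hat F+\sqrt{-1}\,\sigma^{-1}\im\hat F$, where $\sigma>0$ is chosen so that the two terms have equal size relative to $g_i$ at $x_0$. This common size is the geometric mean of the sizes of $\re\hat F$ and $\im\hat F$. So $S_i=[F_i':g_i]_{x_0}$ is at most $(\log n)^C$, and therefore $|F_i'|\le(\log n)^C|F_j|$ on $[0,x_0]$. Even solutions at $E_i'$ are proportional, so $\re F_i'=\kappa_ie_i$ with $\kappa_i\ne0$. Thus
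\begin{equation}\label{eq:S}
1\le S_i\le2|\kappa_i|\,[e_i:g_i]_{x_0}\le C|\kappa_i|Ts^{-3/2}.
\end{equation}

Now delete $Z$ outside $[-x_0,x_0]$. Apply Lemma~\ref{l:steer} on the first $\nu=\lceil C\log\log n\rceil$ cells of the new base to the right of $x_0$, with $\varepsilon_i=\nu^{-1}\log S_i$. For $C$ large this is allowed, and it reduces the sizes of the continued waves $F_i'$ to $1$. Let $W$ be the even extension of this perturbation, and let $\ell_0'\asymp s$ be the right endpoint of the last cell used. We obtain a seed with
\[
D_0'=D+Z\chi_{[-x_0,x_0]}+W,\qquad\|D_0'\|\le Cn^{2+2\tau}/q,\qquad m_0'\le(\log n)^Cs.
\]
With $\Lambda'=\lceil n^\tau\rceil$, both quotients in \eqref{eq:smallness} tend to zero. Since $M'$ does not depend on $n$, Lemma~\ref{l:cascade} produces the second cascade for large $n$.

\medskip
\noindent\textbf{Step 7: Verification.} The eigenvector $\phi_i'/\kappa_i$ equals $e_i$ on $[-x_0,x_0]$. For $x_0<|x|\le\ell_0'$ we have $|\phi_i'|\le2S_i|g_i|$, and the norm of $\phi_i'$ on $|x|>\ell_0'$ is at most $C\sqrt s$. By \eqref{eq:tail} and \eqref{eq:S},
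\[
\|\phi_i'/\kappa_i-e_i\|\le CT/s=o(1).
\]
Thus $\psi'=\sum_i\langle e_i,\psi\rangle\phi_i'/\kappa_i$ is within $2\delta$ of $\psi$. Since $V_\infty'=\widetilde V+D$ on $[-B,B]$ and $B\le\ell_0'$, we get (i), and (iii) follows from \eqref{eq:fast}.

For (ii), note that $q_0'=\Lambda'\ell_0'$ is a multiple of $q$ and that $q_0'\asymp qn^{2\tau}\log\log n$. Hence
\[
q_0'\|V_0'-V_n\|\le Cn^{2+4\tau}\log\log n,\qquad q_i'\|V_i'-V_{i-1}'\|\le Cn^\tau(i+1)^{2+2\tau}\quad(i\ge1).
\]
As $\log q_i'\ge c(n+i)$, this proves (ii) for large $n$.
\end{proof}

\subsection{Proof of Sharpness}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
We may assume $\varepsilon\le1$. Start from the base
\[
V_{-1}=0,\quad p=3,\quad N=1,\quad E_1=1,\quad f_1(x)=(2/\sqrt3)^{1/2}e^{i\pi x/3},
\]
with $w_\zeta=\frac12\re(\zeta\bar f_1^2)$ and $w_*=1$. Use the seed $D_0=0$, $F_1=f_1$. Take $\Lambda$ large and then $\ell_0$ large. Lemma~\ref{l:cascade} gives a first cascade with $V_0=0$ and $\|V_n-V_{n-1}\|\le\omega(q_n)$. We also arrange that $\omega$ is decreasing on $[q_0,\infty)$ and that, for $q\ge q_0$,
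\begin{equation}\label{eq:omega}
\omega(2q)\le\tfrac23\omega(q),\qquad3\omega(q)<\min\{\varepsilon,(\log q)^\gamma/q\}.
\end{equation}
Let $\psi_1$ be the normalized eigenvector of this cascade.

Suppose the $k$th cascade has been built, with limit potential $V^{(k)}$ and a combination $\psi_k$ of its eigenvectors. By Lemma~\ref{l:soft}, there are a time $s_k\ge k$ and a finite interval such that
\[
\|Q_V(s_k)\psi_k\|<1/k
\]
whenever $\|V\|\le1$ and $V=V^{(k)}$ on that interval. Apply Proposition~\ref{p:release} with $\delta=2^{-k}/10$, taking $n=n_k\ge k$ so large that $[-\ell_n,\ell_n]$ contains the interval. This yields the next cascade, a vector $\psi_{k+1}$ and a time $t_k\ge k$. By (ii) and \eqref{eq:omega}, $\|V^{(k+1)}\|<\varepsilon$. By (i), $\|\psi_{k+1}\|\ge4/5$. So the induction continues.

List the levels $0,\dots,n_k$ of the successive cascades as a single sequence, and rename it $(V_n)$, with periods $(q_n)$. Each period is a proper multiple of the preceding one, and $\|V_{n+1}-V_n\|\le\omega(q_{n+1})$. By \eqref{eq:omega}, the limit $V$ satisfies $\|V\|<\varepsilon$ and
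\[
\|V-V_n\|\le3\omega(q_{n+1})\le(\log q_{n+1})^\gamma/q_{n+1}.
\]
The $V^{(k)}$ also converge uniformly to $V$. By (i), $V=V^{(k)}$ on the interval $[-\ell_{n_k},\ell_{n_k}]$ of the $k$th cascade, and the $\psi_k$ converge to an even vector $\psi\ne0$. Using (iii), we conclude that
\[
\lim_{k\to\infty}\|Q_V(s_k)\psi\|=0,\qquad\liminf_{k\to\infty}\|Q_V(t_k)\psi\|\ge\tfrac1{144}\|\psi\|.
\]
So $Q_V(t)\psi$ does not converge. Since $V$ is even, $\delta_0$ is cyclic for the subspace of even sequences. By Lemma~\ref{l:soft}(c), $Q_V(t)\delta_0=t^{-1}X_{H_V}(t)\delta_0$ does not converge either.
\end{proof}

\appendix

\section{General Propagation Estimates}\label{sec:app}

The facts in this appendix are standard. We give short proofs of the versions used above.

\begin{lemma}\label{l:prop}
For every Jacobi matrix $J$, every $\varphi\in\mathcal S$ and every $p>0$, one has $\||X|^pe^{-itJ}\varphi\|\le C(1+|t|)^p$. If $V$ and $V'$ are bounded by $1$ and agree on $[-B,B]$, and $\varphi$ is supported in $[-B/2,B/2]$, then
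\[
\|(e^{-itH_V}-e^{-itH_{V'}})\varphi\|\le4\cdot2^{-B/2}\|\varphi\|,\qquad|t|\le B/40.
\]
\end{lemma}

\begin{proof}
The $j$th term of the exponential series has norm at most $2^{-j}$ once $j\ge2e\|J\||t|$. As $J$ is tridiagonal, this gives $|\langle\delta_n,e^{-itJ}\delta_m\rangle|\le2^{1-|n-m|}$ for $|n-m|\ge2e\|J\||t|$. Hence $\||X|^pe^{-itJ}\delta_m\|\le C(1+|m|+|t|)^p$, and summing against $|\varphi_m|$ proves the first bound. For the second, use $H_V^j\varphi=H_{V'}^j\varphi$ for $j\le B/2$, and estimate the remaining terms as above.
\end{proof}

\begin{lemma}\label{l:soft}
Let $\|V\|_\infty\le1$.
\begin{enumerate}
\item[(a)] If $\phi$ is an eigenvector of $H_V$, then $Q_V(t)\phi\to0$ as $t\to\infty$.
\item[(b)] For fixed $t$ and $\psi$, the vector $Q_V(t)\psi$ is continuous in $V$ under pointwise convergence of potentials bounded by $1$.
\item[(c)] The vectors $\psi$ for which $Q_V(t)\psi$ converges form a closed $H_V$-invariant subspace.
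\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the observation behind \cite{S90}. Eigenvalues are simple, so we may take $\phi$ real and normalized. By the spectral theorem, $Q_V(t)\phi\to\langle\phi,A\phi\rangle\phi$. This vanishes because $A$ is self-adjoint with purely imaginary entries.

For (b), such convergence of potentials implies strong convergence of $H_V$, and hence of $e^{isH_V}$ for each $s$. Now apply dominated convergence in \eqref{eq:Qt}. Part (c) follows from $\|Q_V(t)\|\le2$ and $\|[H_V,Q_V(t)]\|\le4/t$.
\end{proof}

\end{document}
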